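\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Kr}{K_{\mathrm{rad}}}
\newcommand{\ol}{\overline}

\title{Manifolds with Almost Constant Radial Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the differentiable sphere theorem and the Cartan--Hadamard theorem both fail in radial curvature geometry, however tight the pinching. Every exotic sphere of dimension at least seven has metrics with radial curvature arbitrarily close to $1$. This answers a question of Kondo and Tanaka in the negative. Every closed manifold of dimension at least three has metrics with radial curvature arbitrarily close to $-1$. The latter also holds for compact manifolds with boundary, the boundary being totally geodesic and serving as the base.
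\end{abstract}

\section{Introduction}

Few results have shaped global Riemannian geometry as much as the sphere theorem. Rauch, Berger and Klingenberg recognized the topology of a sphere from the pinching of its curvature. Gromoll, Calabi and Shikata found that tight pinching also excludes exotic differentiable structures. The optimal constant is due to Brendle and Schoen:

\begin{theorem}[{\cite{BS}}]
A closed simply connected Riemannian manifold with sectional curvature in $(1/4,1]$ is diffeomorphic to the standard sphere.
\end{theorem}

Radial curvature geometry began when Klingenberg \cite{K} imposed pinching only along the geodesics from one point. The Toponogov comparison theorem has since been proved under radial curvature bounds, both from a point (\cite{Mc}, \cite{IMS}) and from a convex boundary (\cite{KT1}). It has led to topological sphere theorems (\cite{MS}, \cite{Mr}, \cite{KO}), such as the following:

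\begin{theorem}[{\cite{Mr}}]\label{thm:Mr}
A closed $n$-manifold with radial curvature at least $1$, and with more than half the volume of the unit sphere $\Sph^n$, is homeomorphic to $\Sph^n$.
\end{theorem}

\noindent
If all sectional curvatures are at least $1$, almost maximal volume gives a diffeomorphism (\cite{OSY}). It is natural to expect that radial curvature controls the differentiable structure too. Kondo and Tanaka asked in \cite{KT2} whether a closed simply connected manifold must be diffeomorphic to a given one when their radial curvatures are close. They confirmed this for the simplest cut loci:

\begin{theorem}[{\cite{KT2}}]
Let $M_1,M_2$ be closed pointed $n$-manifolds whose base points each have a single cut point, at distance $\pi$. If the radial curvature of $M_2$ is sufficiently close to that of $M_1$, then $M_2$ is diffeomorphic to $M_1$.
\end{theorem}

We will show that {\em the cut locus can hide an exotic differentiable structure from positively pinched radial curvature, and the whole topology from negatively pinched radial curvature.}

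\bigskip

We use the definitions of \cite{KT1} and \cite{KT2}. A {\em radial plane} of a pointed Riemannian manifold $(M,p)$ is a tangent $2$-plane containing a velocity vector of a minimal geodesic from $p$. In a manifold $X$ with boundary, minimal geodesics from $p$ are replaced by {\em $\partial X$-segments}, the geodesics which realize the distance from $\partial X$. The {\em radial curvature} $\Kr$ is the sectional curvature restricted to the radial planes. Our main results are the following three theorems.

\begin{thmA}
Let $\Sigma$ be a homotopy sphere of dimension $n\ge7$, and let $\ve\in(0,1)$. There are a smooth metric on $\Sigma$ and a point $p$ such that
\[
|\Kr-1|<\ve .
\]
Moreover, the ball $B_{\pi-\ve}(p)$ is isometric to a ball in $\Sph^n$, and $B_{\pi+\ve}(p)=\Sigma$.
\end{thmA}

\begin{thmB}
Let $M$ be a closed connected manifold of dimension $n\ge3$, and let $\ve>0$. There are a smooth metric on $M$ and a point $p$ such that
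\[
|\Kr+1|<\ve .
\]
\end{thmB}

\begin{thmC}
Let $X$ be a compact connected manifold of dimension $n\ge3$ with non-empty boundary, and let $\ve>0$. There is a smooth metric on $X$ for which $\partial X$ is totally geodesic and $|\Kr+1|<\ve$ with respect to $\partial X$.
\end{thmC}

By Theorem A, the question of \cite{KT2} has a negative answer already for the round sphere: {\bf no} pinching constant less than $1$ gives a radial differentiable sphere theorem. After rescaling, it also shows that for $n\ge7$ the manifolds occurring in Theorem \ref{thm:Mr} are exactly the homotopy spheres, even if one adds $\Kr\le1+\ve$ and almost maximal volume. These include Hitchin's spheres \cite{Ht}, which have no metric of positive scalar curvature.

Theorem B applies, for example, to $S^3$. It is a radial counterpart of Lohkamp's theorem \cite{L} on negative Ricci curvature. Theorem C concerns the model surface $d\tilde x^2+\cosh^2(\tilde x)\,d\tilde y^2$ of \cite{KT1}. Both theorems fail for $n=2$ by the Gauss--Bonnet theorem. Our estimates concern radial planes only, and say nothing about a geodesic beyond its cut point.

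The proofs of Theorems B and C borrow two ideas. Slow deformation of the link of a cone goes back to Farrell and Jones \cite{FJ}, and Ontaneda \cite{O} combined it with $\cosh$-warped products to smooth hyperbolic cone manifolds. They deform over long distances and control all sectional curvatures. We deform over many small scales, and observe that the large curvature so created does not affect the radial planes. The moves in Section \ref{sec:wall} are higher-dimensional versions of the lune move and the arch construction for special spines of $3$-manifolds (\cite{Mt}).

\section{A sketch of Sections 3 to 8}

All our constructions rest on one fact: the radial curvature of a metric $dr^2+G_r$ involves derivatives of $G_r$ in $r$ only. We record it in Section \ref{sec:slow}. The difficulty is to make the metric smooth across the cut locus.

Sections \ref{sec:mirror} and \ref{sec:exotic} contain the proof of Theorem A. We start from a slightly deformed hemisphere, in which two families of segments meet along a piece of the cut locus. The Key Lemma (Lemma \ref{lem:key}) distorts the metric across one family by a large amount, at the price of a small distortion across the other. The large distortion is chosen to be that of an exotic diffeomorphism.

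In Section \ref{sec:wall} we construct a candidate for the cut locus, all of whose strata are discs. In Section \ref{sec:near} we build the metric near it, one stratum after another. Theorems C and B are proved in Section \ref{sec:neg}.

\section{Slow families of metrics}\label{sec:slow}

Let $g=dr^2+G_r$, where $G_r$ is a family of metrics on a manifold $L$, and let a prime denote $\partial/\partial r$. The Riccati equation gives $\langle R(v,\partial_r)\partial_r,v\rangle=\cR(v,v)$ for $v\in TL$, where
\begin{equation}\label{eq:R}
\cR=-\tfrac12G''+\tfrac14G'G^{-1}G'.
\end{equation}

\begin{definition}{\bf (Slow family)}
A smooth family $\gamma_r$ of metrics, possibly defined only locally, is {\em $\ve$-slow} if $|\gamma'(v,v)|\le\ve\gamma(v,v)$ and $|\gamma''(v,v)|\le\ve\gamma(v,v)$ for all $v$.
\end{definition}

For $G_r=\varphi(r)^2\gamma_r$, formula (\ref{eq:R}) becomes
\[
\cR=-\varphi\varphi''\gamma-\varphi\varphi'\gamma'-\tfrac12\varphi^2\gamma''+\tfrac14\varphi^2\gamma'\gamma^{-1}\gamma' .
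\]
Hence, if $\gamma$ is $\ve$-slow and $\ve\le1$, every plane containing $\partial_r$ has curvature $K$ with
\begin{equation}\label{eq:K}
|K+\varphi''/\varphi|\le\ve\,(1+|\varphi'/\varphi|).
\end{equation}

\begin{lemma}\label{lem:ext}
There is an absolute constant $C_0\ge1$ with the following property. Let $(L,\gamma_*)$ be a closed Riemannian manifold, $s_0:L\to\R$ a smooth function, and $0<\ve\le1/100$. Let $\gamma_s$ be an $\ve$-slow family defined near the graph of $s_0$, with $D^{-1}\gamma_*\le\gamma_{s_0}\le D\gamma_*$. Then its germ along the graph extends to a $C_0\ve$-slow family on $\{s\le s_0\}$ which equals $\gamma_*$ for $s\le s_0-T$. Here $T$ depends only on $\ve$ and $D$.
\end{lemma}

\begin{proof}
Use the variable $a=s-s_0$. Multiply $\gamma''$ by a cutoff function which equals $1$ near $a=0$ and has small support, and integrate twice from $a=0$ with the original initial values. The result is $2\ve$-slow on $[-2,0]$. A fixed reparametrization of $a\le-1$ makes it equal to a constant metric $\gamma_1$ near $a=-2$. Write $\gamma_*=\gamma_1(e^{S}\cdot,\cdot)$ with $S$ self-adjoint, so that $\|S\|\le\log2D$. Continue by $\gamma_1(e^{\chi(a)S}\cdot,\cdot)$, where $\chi$ passes from $0$ to $1$ sufficiently slowly as $a$ decreases.
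\end{proof}

\section{Reflection at the cut locus}\label{sec:mirror}

This section is devoted to the Key Lemma. Let $(Z,g_Z)$ be the unit sphere $\Sph^{n-2}$. We identify quadratic forms on $TZ$ with symmetric endomorphisms by means of $g_Z$. Write the points of $\Sph^n$ as $(x_1,x_2z,x_3)$, where $(x_1,x_2,x_3)\in\Sph^2$, $x_2\ge0$ and $z\in Z$. The round metric is
\[
g_{\Sph^2}+m^2g_Z,\qquad m:=x_2 .
\]
We call the great circle $\{x_2=0\}$ the {\em axis}, and the great circle $\{x_1=x_2\}$ the {\em mirror}. For small $\lambda>0$, let $B_\lambda\subset\Sph^2$ be the closed region to the north of the curve
\[
c_\lambda(\theta)=\frac{(\cos\theta,\ \sin\theta,\ \lambda\cos4\theta)}{\sqrt{1+\lambda^2\cos^24\theta}} .
\]
It is symmetric about both the axis and the mirror. Rotation about the axis turns it into a smooth disc $D_\lambda\subset\Sph^n$, which converges smoothly to a hemisphere as $\lambda\to0$. We identify $\partial D_\lambda$ with $\Sph^{n-1}$ through the polar coordinates $(\theta,z)$, $0\le\theta\le\pi$. Let $r$ denote the distance from $\partial D_\lambda$.

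We consider metrics on $D_\lambda$ of the form
\begin{equation}\label{eq:form}
g=g_{\Sph^2}+G,\qquad G=m^2\Gamma,
\end{equation}
where $\Gamma$ is a metric on $Z$ depending on the point of $B_\lambda$, and $\Gamma=I$ near the axis. Projection to $B_\lambda$ does not increase length, and off the axis it preserves length only when $z$ is constant. Therefore {\em all these metrics have the same function $r$ and the same $\partial D_\lambda$-segments}, namely the $\partial B_\lambda$-segments with $z$ constant.

\begin{lemma}\label{lem:two}
For each $\sigma\in(0,1)$ there is $\mu_0>0$ such that, for all small $\lambda$, the mirror contains a point $b$ with the following properties. We have $0<m(b)\le\lambda$. Exactly two $\partial B_\lambda$-segments end at $b$, both lie in $\{m>0\}$, and $b$ is focal along neither. The unit vectors $\nu_\pm$ at $b$ which point back along them satisfy
\[
\mu_0<dm(\nu_-)<\sigma\,dm(\nu_+).
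\]
\end{lemma}

\begin{proof}
Let $b$ be the unit vector in the direction $(\lambda a,\lambda a,1)$, where $a>0$ is small. The points of $c_\lambda$ nearest to $b$ are the maximum points of
\[
(a\cos\theta+a\sin\theta+\cos4\theta)\big/\sqrt{1+\lambda^2\cos^24\theta}.
\]
For $\lambda=0$, this function has four non-degenerate local maxima, near the multiples of $\pi/2$. Their values are $1+a$, $1+a$, $1-a$, $1-a$ up to $O(a^2)$. By symmetry it has exactly two maximum points, $\theta_a=a/16+O(a^2)$ and $\pi/2-\theta_a$. Fix $a$ with $0<\tan\theta_a<\sigma$. For small $\lambda$ there are still exactly two maximum points. They are non-degenerate, which means that $b$ is not focal. As $\lambda\to0$,
\[
\nu_-\to(\cos\theta_a,\sin\theta_a,0),\qquad \nu_+\to(\sin\theta_a,\cos\theta_a,0),
\]
and the assertions follow.
\end{proof}

\begin{lemma}{\bf (Key Lemma)}\label{lem:key}
Let $C\ge1$, $\delta\in(0,1/2)$ and $\eta>0$. For every sufficiently small $\lambda$, there is a smooth non-decreasing function $\tau:[0,\pi]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $\pi$, with the following property. Let $A_u$, $u\in[0,1]$, be any smooth family of symmetric endomorphisms of $TZ$ such that
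\[
C^{-1}I\le A_u\le CI,\qquad A_u=I\ \text{ for }u\notin(1/3,2/3).
\]
Then $D_\lambda$ has a smooth metric of the form $(\ref{eq:form})$ with $|\Kr-1|<\eta$ and
\begin{equation}\label{eq:collar}
\|\Gamma-A_{\tau(\theta)}^2\|+\|\partial_r\Gamma\|+\|\partial_r^2\Gamma\|<\eta
\qquad\text{for } r\le\pi/2-\delta .
\end{equation}
Here $(r,\theta,z)$ are the normal coordinates of $\partial D_\lambda$.
\end{lemma}

\begin{proof}
We choose small constants in the order $\sigma,\lambda,w$, independently of $A$. Parametrize the mirror by arclength as $b(t)$, where $b(0)$ is given by Lemma \ref{lem:two} and $t$ increases away from the north pole. Put $T=\dot b$ and $N=(-1,1,0)/\sqrt2$. Subscripts $t$ and $N$ denote derivatives along $T$ and $N$. Notice that $m_N$ is constant.

The conclusions on the two segments hold at $b(t)$ for small $|t|$. By symmetry,
\[
\nu_\pm=\alpha T\pm\beta N\quad(\alpha,\beta>0),\qquad
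\mu_\pm:=dm(\nu_\pm)=\alpha m_t\pm\beta m_N .
\]
The segments $\exp_{b(t)}s\nu_\pm$, $0\le s\le r(b(t))$, sweep out two embedded strips $\Omega_\pm$. These meet only along the mirror, and their union is open in $B_\lambda$. The proof of Lemma \ref{lem:two} shows that the foot $\theta_-(t)$ of the segment in $\Omega_-$ has positive derivative.

\medskip\noindent
{\em Step 1. The data on the mirror.}
Let $\vartheta:\R\to[0,1]$ be a smooth function with compact support in $[0,\infty)$. We require that it rises monotonically to $1$ on $[0,1]$, with $\vartheta(x)=x$ on $[1/3,2/3]$, equals $1$ on $[1,2]$, and then returns to $0$ with $|\dot\vartheta|\le\sigma$. Let $\kappa$ be the value of $\mu_-/(\alpha m)$ at $t=0$. Define symmetric endomorphisms $H(u)$ and $S(u)$ by
\[
H(u)=I+2w\kappa\int_0^u(A_v-I)\,dv,
\]
\begin{equation}\label{eq:S}
\dot S=\tfrac14\bigl(\dot HH^{-1}S+SH^{-1}\dot H\bigr),\qquad S(0)=I .
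\end{equation}
Both are $I+O(w)$. From now on we regard them as functions of $t$ by putting $u=\vartheta(t/w)$. Equation (\ref{eq:S}) remains valid in the variable $t$, and $H=S=I$ outside a short interval. Define $E_\pm$ by
\begin{equation}\label{eq:E}
\mu_\pm E_\pm=\alpha m_tH+\tfrac12\alpha mH_t\pm\beta m_NS .
\end{equation}
Since $H_t=2\kappa\dot\vartheta(t/w)(A_u-I)$, we have
\[
E_\pm=I+\frac{\mu_-}{\mu_\pm}\,\dot\vartheta(t/w)\,(A_u-I)+O(w).
\]
Set $\tau(\theta_-(t))=\vartheta(t/w)$ for $0\le t\le w$, and extend $\tau$ by constants. For $0\le t\le w$ we have $\dot\vartheta(t/w)=1$ wherever $A_u\ne I$. Since $\mu_-/\mu_+<\sigma$, and $|\dot\vartheta(t/w)|\le\sigma$ for $t\ge w$, it follows that
\begin{equation}\label{eq:EA}
\|E_\pm-A_{\tau(\theta)}\|\le C\sigma+O(w),
\end{equation}
where $\theta$ is the foot of the segment in question.

\medskip\noindent
{\em Step 2. Extension along the segments.}
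At the point $\exp_{b(t)}s\nu_\pm$, put
\begin{equation}\label{eq:G}
G=(m\cos s\,H+\mu_\pm\sin s\,E_\pm)\,H^{-1}\,(m\cos s\,H+\mu_\pm\sin s\,E_\pm),
\end{equation}
where $m,\mu_\pm,H,E_\pm$ are evaluated at $t$. The warping function at this point is $m\cos s+\mu_\pm\sin s$. Thus
\[
\Gamma=(qH+(1-q)E_\pm)H^{-1}(qH+(1-q)E_\pm),\qquad
q=\frac{m\cos s}{m\cos s+\mu_\pm\sin s}.
\]
We have $\Gamma=I$ when $t$ is outside the short interval, so we may put $\Gamma=I$ outside the strips.

The segments have length $\pi/2+O(\lambda)$. For $s\le\pi/2$ we have $0\le q\le1$. For $s\ge\delta/2$, the function $q$ and its first two derivatives in $s$ are $O(\lambda)$, because $\mu_\pm>\mu_0$. Together with (\ref{eq:EA}), this shows that $\Gamma$ is positive definite and satisfies (\ref{eq:collar}), once $\sigma,\lambda,w$ are small.

Write (\ref{eq:G}) as $G=H^{1/2}W^2H^{1/2}$, where
\[
W(s)=m\cos s\,I+\mu_\pm\sin s\,H^{-1/2}E_\pm H^{-1/2}.
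\]
The matrices $W(s)$ commute, and $W''=-W$. By (\ref{eq:R}), we get $\cR=G$ along every segment. The radial curvature form is block diagonal for the splitting (\ref{eq:form}), and the base has curvature $1$. Hence $\Kr=1$ at the interior points of all segments.

\medskip\noindent
{\em Step 3. Regularity across the mirror.}
On the mirror, both sides give $G=m^2H$. By (\ref{eq:E}) and (\ref{eq:G}),
\[
\partial_sG|_{s=0}=2m\mu_\pm E_\pm=\alpha G_t\pm2\beta\,m\,m_NS .
\]
So both sides give $G_N=2m\,m_NS$. As the mirror is a geodesic, they also give the same values $\nabla^2G(T,T)=G_{tt}$ and $\nabla^2G(T,N)=\partial_tG_N$, where $\nabla^2$ is the Hessian of $\Sph^2$ at fixed $z$. The equation $\cR=G$ at $s=0$ now reads
\[
\tfrac12\beta^2\,\nabla^2G(N,N)\big|_{\Omega_\pm}
=F\mp\alpha\beta\Bigl\{\partial_tG_N-\tfrac14\bigl(G_tG^{-1}G_N+G_NG^{-1}G_t\bigr)\Bigr\},
\]
where $F$ does not depend on the sign. The expression in braces equals
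\[
2m\,m_N\Bigl\{S_t-\tfrac14\bigl(H_tH^{-1}S+SH^{-1}H_t\bigr)\Bigr\},
\]
which vanishes by (\ref{eq:S}). Hence $g$ is of class $C^2$, and by continuity $\Kr\equiv1$.

Finally, approximate $G$ in the $C^2$ topology by a smooth family, changing it only near the compact piece of the mirror where it is not smooth. The radial planes do not change, so $|\Kr-1|<\eta$ for a close approximation.
\end{proof}

\section{Exotic spheres}\label{sec:exotic}

We now prove Theorem A. We need two classical results. By Smale \cite{Sm}, a homotopy sphere of dimension $n\ge7$ is a twisted sphere $D^n\cup_fD^n$, where $f$ may be supported in a disc of $\Sph^{n-1}$. By Cerf \cite{C}, the pseudoisotopy group of $D^{n-2}$ is connected for $n\ge7$. Consequently, every diffeomorphism of $[0,1]\times D^{n-2}$ which is the identity near the boundary is isotopic, relative to the boundary, to one of the form $(u,z)\mapsto(u,\phi_u(z))$.

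\begin{proof}[Proof of Theorem A]
By these results, there is a smooth loop $\phi_u$ of diffeomorphisms of $Z$, supported in a coordinate disc and equal to the identity for $u\notin(1/3,2/3)$, such that
\[
\Sigma=D^n\cup_fD^n,\qquad f(\theta,z)=(\theta,\phi_{\tau(\theta)}(z)).
\]
Here $\tau$ may be any function as in Lemma \ref{lem:key}. Define $A_u>0$ by $A_u^2=\phi_u^*g_Z$.

Conjugating the loop by a contraction of the coordinate disc does not change $\Sigma$. It makes $|\partial_u\phi_u|$ as small as we like, while $C^{-1}I\le A_u\le CI$ holds with a fixed $C$. Put $\delta=\ve/2$, take a small $\eta$, and choose $\lambda$ and $\tau$ by Lemma \ref{lem:key}. Only then do we contract the loop. This makes
\[
f^*g_{\Sph^{n-1}}=d\theta^2+\sin^2\theta\,\bigl|\,d\phi_u(dz)+\dot\tau\,\partial_u\phi_u\,d\theta\,\bigr|^2,
\qquad u=\tau(\theta),
\]
arbitrarily close to $d\theta^2+\sin^2\theta\,A_{\tau(\theta)}^2$, relative to the latter metric.

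Give $D_\lambda$ the metric of Lemma \ref{lem:key}, and write it as $dr^2+\cos^2r\,\gamma_r$ on the collar $r\le\pi/2-\delta$. On this collar the round metric converges smoothly to $dr^2+\cos^2r\,g_{\Sph^{n-1}}$ as $\lambda\to0$. By (\ref{eq:collar}), the difference $\gamma_r-f^*g_{\Sph^{n-1}}$ and its first two derivatives in $r$ are therefore as small as we like. Replace $\gamma_r$ by
\[
(1-\chi(r))\,f^*g_{\Sph^{n-1}}+\chi(r)\,\gamma_r,
\]
where $\chi$ is a fixed cutoff function, equal to $0$ for $r\le\pi/2-2\delta$ and to $1$ near $\pi/2-\delta$. The distance from the boundary and the segments are unchanged. By (\ref{eq:K}), we have $|\Kr-1|<\ve$ on $D_\lambda$.

Now $f$ identifies the collar $r\le\pi/2-2\delta$ isometrically with a collar of the equator in $\Sph^n$. Attach a round hemisphere by $f$, and let $p$ be its center. We obtain a smooth metric on $\Sigma$, round on $B_{\pi-\ve}(p)$. On $D_\lambda$ we have $d(p,\cdot)=\pi/2+r\le\pi+O(\lambda)$. The minimal geodesics from $p$ are the meridians of the hemisphere, continued by $\partial D_\lambda$-segments. This proves the theorem.
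\end{proof}

\section{Walls}\label{sec:wall}

In this section we construct the set which will become the cut locus in Theorems B and C. Here $X$ is a compact connected $n$-manifold, possibly with boundary, and no metric is involved.

\begin{definition}{\bf (Wall)}
A compact set $P\subset X\setminus\partial X$ is a {\em wall} if near each $x\in X$ there are smooth functions $f_0,\dots,f_k$, all equal at $x$, such that the differentials $d(f_i-f_0)$, $i\ge1$, are linearly independent, and $P$ is the set where $\min_if_i$ is attained at least twice. We call $k$ the {\em order} of $x$. The {\em strata} are the components of the sets of points of a given order. Those of order $0$, $1$ and $n$ are the {\em chambers}, {\em faces} and {\em vertices}.
\end{definition}

For a non-empty set $I$ of indices, let $Q_I$ be the set where all $f_i$, $i\in I$, attain the minimum. Each stratum $V$ is the interior of a compact manifold with corners $\ol V$, which is assembled from pieces $Q_I$ and is immersed in $X$.

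We recall how corners are rounded. Let $Q$ be a compact set given locally by independent equations and by inequalities $h_l\ge0$. Assume that each point has an {\em inward vector}, that is, a vector tangent to the equations with $dh_l>0$ whenever $h_l=0$. Inward vectors form convex cones, so inward vector fields exist and are homotopic. Near $\partial Q$ there is a smooth hypersurface meeting each trajectory from $\partial Q$ once and transversally. The compact manifold which it cuts off is the {\em core} of $Q$. Its diffeomorphism type is independent of the choices. We call $Q$ a {\em cell} if its core is a disc. Components of $\partial X$ are left untouched in this process. We use two standard facts.
\begin{enumerate}[{\rm (F1)}]
\item
The core does not change when the equations and inequalities vary smoothly and inward vectors continue to exist. Indeed, one vector field and one hypersurface serve for all nearby parameters.
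\item
Suppose that a transversal hypersurface cuts $Q$ along a cell into parts $Q'$ and $Q''$, and that $Q'$ is a cell. Then $Q$ and $Q''$ have diffeomorphic cores. Indeed, the first core is a boundary connected sum of the second with a disc, and the disc theorem applies (\cite[Chapter 8]{H}).
\end{enumerate}
The resulting diffeomorphisms can be taken to be the identity away from the support of the variation in (F1), and away from $Q'$ in (F2).

A wall is {\em good} if $\ol V$ is a cell for each stratum $V$ disjoint from $\partial X$, and the core of each remaining chamber is a collar of one component of $\partial X$.

\begin{lemma}\label{lem:good}
Every $X$ has a good wall. It may be chosen so that the pieces $Q_I$ at each vertex belong to distinct strata.
\end{lemma}

\begin{proof}
We smooth the dual cells of a triangulation. Take a smooth triangulation of $X$ (\cite{W}), and attach a cone to each boundary component. Let $b_v$ be the barycentric coordinates of the resulting complex. Using a collar, identify $X$ with the part where $b_a\le3/4$ for every apex $a$, smoothly on each simplex.

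Let $b_v^\delta$ be obtained from $b_v$ by convolution in charts and a partition of unity, after a slight extension beyond $\partial X$. Suppose that $\xi$ is tangent at $x$ to the open simplex containing $x$. All adjacent simplices give the same value $db_v(\xi)$. Hence
\begin{equation}\label{eq:moll}
db_v^\delta(\xi')\to db_v(\xi)\qquad\text{as }\ \xi'\to\xi\ \text{in } TX \ \text{and }\ \delta\to0 .
\end{equation}
The indices $v$ for which $b_v(x)$ is maximal are vertices of this simplex, and the differences of their coordinates are independent on it. By (\ref{eq:moll}) and compactness, the functions $f_v=-b_v^\delta$ define a wall for small $\delta$, and $Q_I$ is empty unless $I$ is a simplex. The set $Q_I$ lies in a small neighborhood of the corresponding set $Q_I^0$ for $\delta=0$.

Let $c$ be the barycenter of $I$. At $x\in Q_I^0\setminus\{c\}$, let $\xi$ be the velocity of the linear segment from $x$ to $c$. Then $db_v(\xi)=b_v(c)-b_v(x)$. This has one positive value for all $v\in I$, and is negative for the other maximal indices. By (\ref{eq:moll}), small corrections of these vectors patch to an inward field on $Q_I$, outside a given neighborhood of $c$. Along this field the $b_v^\delta$, $v\in I$, increase at a definite rate. If $I$ is an apex, the field is transversal to $\partial X$, so the core of $Q_I$ is a collar.

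Otherwise, take coordinates $(y,y')$ centered at $c$ in which $I$ is $\{y'=0\}$. By (\ref{eq:moll}), the sets $Q_I$ and $Q_I^0$ are uniformly Lipschitz graphs over the $y'$-space near $c$. Also $\xi=-(y,y')+O(|y|^2+|y'|^2)$. Fix a small $\rho$, and then take $\delta$ small. The field enters the smooth disc $\{|y'|\le\rho\}$ of this graph transversally, and all trajectories reach it. So $Q_I$ is a cell.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $n\ge3$. Suppose that a chamber $W_0$ of a good wall is a cell, and meets another chamber $W_1$ at a vertex $x$. By changing the wall in a small neighborhood $U$ of $x$, we obtain a good wall in which $W_0$ has become part of $W_1$, and no chamber is created. The cores of the remaining chambers change only by diffeomorphisms which are the identity away from $U\cup W_0$.
\end{lemma}

\begin{proof}
Let $f_0,\dots,f_n$ define the wall in $U$, with $Q_{\{0\}}$ and $Q_{\{1\}}$ belonging to $W_0$ and $W_1$. Put $J=\{2,\dots,n\}$. Subtract the mean of the $f_j$, $j\in J$, from all the functions, and multiply them by a large constant. We get coordinates $(z_1,z_2,y)\in\R^2\times\R^{n-2}$ on a large ball, in which $f_0=z_1$, $f_1=z_2$, and the $f_j$ are linear functions of $y$ with sum zero. Since $\min_Jf_j\le0$, positive values of $f_0$ and $f_1$ do not affect the wall.

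Join the second quadrant of the $z$-plane to the fourth by a band through the first. Parametrize it by $(t,w)\in[-5,5]\times[-2,2]$ so that $z_1=1+t$ where $z_1\le0$, $z_2=1-t$ where $z_2\le0$, and $|t|<1$ elsewhere. Over the band we may take $f_0=1+t$ and $f_1=1-t$.

\medskip\noindent
{\em Step 1. Creating a small face.}
Let $\chi$ be an even cutoff function supported in $[-4,4]$, with $\chi=1$ on $[-1,1]$ and $|\dot\chi|<1/2$. Let $\psi$ be a bump function supported in $[-1,1]$, concave on the interval $\{\psi\ge1/4\}$, whose only critical point with positive value is the maximum $\psi(0)=1$. For $0\le s\le2$, put
\[
f_0=1+t-s\chi(t)\psi(w),\qquad f_1=1-t-s\chi(t)\psi(w).
\]
This changes the wall in a compact set only. Notice that $\partial_tf_0>0>\partial_tf_1$.

Suppose that the functions attaining the minimum at a point satisfy a non-trivial relation $\sum\alpha_idf_i=0$ with $\sum\alpha_i=0$. All the $\alpha_j$, $j\in J$, are equal, and both $f_0$ and $f_1$ must occur. Then $t=0$ and, up to a factor,
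\[
\alpha_0=\alpha_1=1,\qquad \alpha_j=-2/(n-1)\quad(j\in J).
\]
So all $n+1$ functions attain the minimum and $\dot\psi(w)=0$. This happens only for $s=1$ and $(t,w,y)=0$. In particular, $s=2$ gives a wall. We compare its strata with those for $s=0$.

If $I$ contains neither $\{0,1\}$ nor $J$, then coefficients $\alpha_i$ of both signs occur outside $I$. Hence $Q_I$ has an inward vector even at the exceptional point, and (F1) applies. Since $n\ge3$, this case includes all chambers. If $I$ is $J$, $J\cup\{0\}$ or $J\cup\{1\}$, then $y=0$ on $Q_I$. Here a two-dimensional cell is cut along an arc, or a one-dimensional cell loses a subarc, so we again get cells.

If $I\supset\{0,1\}$, then $Q_I$ is new. On it $t=0$, and the functions $a_j=f_j-f_0\ge0$ satisfy
\begin{equation}\label{eq:convex}
a_j=0\quad(j\in I\cap J),\qquad \sum_{j\in J}a_j=(n-1)(2\psi(w)-1).
\end{equation}
For $I\supset J$ this gives two vertices. Otherwise, eliminating one $a_j$ with $j\notin I$ exhibits $Q_I$ as a convex body in the variables $w$ and $a_j$. So the wall is still good, and it has a new face with indices $\{0,1\}$ whose closure lies in $U$.

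\medskip\noindent
{\em Step 2. Iteration.}
This move can be made at any vertex and for any pair of indices. We make it successively for the pairs
\[
\{0,2\},\ \{0,3\},\ \dots,\ \{0,n\},\ \{0,1\},
\]
starting at $x$, and each time using a vertex created by the preceding move. Consider the last face. Each adjacent face with indices $\{0,j\}$, $j\in J$, was created by an earlier move, so its closure lies in $U$. Hence so do the adjacent strata with indices $\{0\}\cup I$, where $\emptyset\ne I\subset J$. The indices are consistently defined throughout $U$. These strata are therefore distinct from each other, and from the adjacent strata having the index $1$. For $I=J$ there are two of them, separated by the last move.

\medskip\noindent
{\em Step 3. Removing the last face.}
In the coordinates of the last move, replace $f_0$ and $f_1$ by the single function
\[
f_*=1-\varrho(t)-2\chi(t)\psi(w).
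\]
Here $\varrho$ is smooth, even and convex, $\varrho(t)=|t|$ for $|t|\ge1/4$, and $\dot\varrho(t)\ne0$ for $t\ne0$. Zero is a regular value of $f_*$, so we obtain a wall. For $I\subset J$, the piece $Q_I$ only has a corner rounded.

The hypersurface $t=0$ cuts $Q_{\{*\}\cup I}$ along a set of the form (\ref{eq:convex}), with $2\psi-1$ replaced by $2\psi-1+\varrho(0)$. This set is a cell, or two points if $I=J$. By linear interpolation between $\varrho(t)$ and $|t|$, and by (F1), the two halves deform to $Q_{\{0\}\cup I}$ and $Q_{\{1\}\cup I}$. Thus each of the cells singled out in Step 2 is attached, along one cell, to a stratum having the index $1$. For $I=\emptyset$, the cell $W_0$ is attached to $W_1$. The lemma follows from (F2).
\end{proof}

\begin{proposition}\label{prop:wall}
If $n\ge3$ and $\partial X\ne\emptyset$, then $X$ has a good wall all of whose chambers are collars.
\end{proposition}

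\begin{proof}
A chamber which is a cell shares a face with another chamber, since $X$ is connected. Every cell of positive dimension has a boundary, so the closure of this face contains a vertex. Starting from Lemma \ref{lem:good}, apply Lemma \ref{lem:absorb} until no such chamber is left.
\end{proof}

\section{The metric near a wall}\label{sec:near}

We next equip a neighborhood of a good wall with a metric and with a function $r$, which will be the distance function up to a constant.

For $k\ge1$, realize the hyperbolic space $\Hyp^k$ as a hyperboloid in Minkowski space. Fix a basis of future null vectors $v_0,\dots,v_k$ with $\langle v_i,v_j\rangle=-1$ for $i\ne j$, and put $u_i(x)=-\langle x,v_i\rangle$. The functions $\log u_i$ are Busemann functions. They are permuted by isometries, and they agree at exactly one point $o_k$.

\begin{definition}{\bf (Models)}
A Riemannian manifold $(V,h)$ with a function $\rho\ge0$ is {\em $\ve$-polar} if, locally on $\{\rho>0\}$,
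\[
h=d\rho^2+\sinh^2\rho\ \gamma_s,\qquad s=\log\sinh\rho,
\]
where $\gamma_s$ is $\ve$-slow in the variable $s$. Near a zero of $\rho$, we require that $h$ is hyperbolic and $\rho$ is the distance from that zero. An {\em $\ve$-model of order $k\ge1$} consists of $V\times\Hyp^k$ with
\[
g=h+\cosh^2\rho\ g_{\Hyp^k},\qquad U_i=u_i\cosh\rho,\qquad r=\min_i\log U_i,
\]
together with the set where the minimum is attained at least twice. Its {\em center} is $V\times\{o_k\}$. An {\em $\ve$-model of order $0$} is a metric $dr^2+e^{2r}\gamma_r$ with $\gamma_r$ $\ve$-slow, and all its points are central.
\end{definition}

The curvature of $h$ can be of size $\ve/\rho^2$. The next lemma shows that this does not affect the planes containing $\nabla r$.

\begin{lemma}\label{lem:her}
Near the center of an $\ve$-model of order $k$, each point of order $j$ has a neighborhood isomorphic to a neighborhood of a central point in an $\ve$-model of order $j$. Moreover, the negative gradient of $r|_{Q_I}$ is inward along $\partial Q_I$.
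\end{lemma}

\begin{proof}
Let $I$ be the set of indices attaining the minimum at the point, so that $|I|=j+1$. We may assume $j<k$.

Suppose first that $j\ge1$. The vectors $v_i$, $i\in I$, span a subspace $\Hyp^j$. Let $\sigma$ be the distance from it, which is positive near $o_k$. Then $g_{\Hyp^k}=g_{\Hyp^{k-j}}+\cosh^2\sigma\,g_{\Hyp^j}$, and for $i\in I$ the function $u_i$ is $\cosh\sigma$ times the corresponding function on $\Hyp^j$. So we have the form of a model of order $j$, with
\[
\tilde h=h+\cosh^2\rho\,(d\sigma^2+\sinh^2\sigma\,g_{\Sph^{k-j-1}}),\qquad
\cosh\tilde\rho=\cosh\rho\cosh\sigma .
\]
Introduce polar coordinates in the hyperbolic $(\rho,\sigma)$-plane by
\[
\sinh\rho=\sinh\tilde\rho\,\sin\alpha,\qquad \cosh\rho\,\sinh\sigma=\sinh\tilde\rho\,\cos\alpha .
\]
With $\tilde s=\log\sinh\tilde\rho$, we get
\[
\tilde h=d\tilde\rho^2+\sinh^2\tilde\rho\,
\bigl(d\alpha^2+\sin^2\alpha\ \gamma_{\tilde s+\log\sin\alpha}+\cos^2\alpha\ g_{\Sph^{k-j-1}}\bigr).
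\]
The family in parentheses is $\ve$-slow in $\tilde s$.

If $I=\{i\}$, write $g_{\Hyp^k}=dt^2+e^{2t}g_{\R^{k-1}}$ with $t=\log u_i$. Then $r=t+\log\cosh\rho$. With $\xi=e^{-t}\tanh\rho=e^{-r}\sinh\rho$, we get
\[
g=dr^2+e^{2r}\bigl(d\xi^2+\xi^2\gamma_{r+\log\xi}+g_{\R^{k-1}}\bigr),
\]
and the family in parentheses is $\ve$-slow in $r$.

These computations assume $\rho>0$. Near $\rho=0$ the metrics are hyperbolic, $\tilde\rho$ is a distance function and $\log U_i$ is a Busemann function, so the assertion holds there too.

Finally, $\langle\nabla u_i,\nabla u_l\rangle=u_iu_l+\langle v_i,v_l\rangle$ on $\Hyp^k$, and hence
\[
\langle\nabla U_i,\nabla U_l\rangle=U_iU_l-1+\delta_{il}.
\]
It follows that $Y=|I|^{-1}\sum_{i\in I}\nabla U_i$ is tangent to $Q_I$, and is the gradient of $e^r|_{Q_I}$. Where $U_l=U_i$ with $l\notin I$ and $i\in I$, we have $d(U_l-U_i)(Y)=-1/|I|$. So $-Y$ is inward.
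\end{proof}

\begin{proposition}\label{prop:near}
Let $P$ be a good wall and $\ve>0$. A neighborhood of $P$ carries a smooth metric $g$ and a function $r$ such that, near each point, $(g,r,P)$ is isomorphic to an $\ve$-model near a central point.
\end{proposition}

\begin{proof}
We construct $g$ and $r$ near the points of order at least $k$, by descending induction on $k\ge1$. Each step multiplies the slowness constant by $C_0$, so we start with a sufficiently small one. Identify a neighborhood of $o_k$ with a neighborhood of $0$ in $E_k:=\R^{k+1}/\R(1,\dots,1)$ by means of $(u_0,\dots,u_k)$. At a vertex, the local functions $(f_0,\dots,f_n)$ give a chart with values in $E_n$, and we pull back the model $\Hyp^n$.

Let $V$ be a stratum of order $k$, and suppose that $\ve$-models are given near the points of higher order. By Lemma \ref{lem:her}, $V$ is $\ve$-polar near $\partial\ol V$. Here $h$ is the induced metric, and $\rho>0$ is determined by $e^r=u_0(o_k)\cosh\rho$. Also $-\nabla\rho$ is inward. Use this field to choose a core $\Delta$ of $\ol V$, with boundary $L$ close to $\partial\ol V$. The gradient lines give coordinates $(s,\theta)\in\R\times L$ near $L$, in which $L$ is a graph $s=s_0(\theta)$ and $h=d\rho^2+\sinh^2\rho\,\gamma_s$.

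Choose a diffeomorphism of $\Delta$ with a Euclidean unit disc, and let $\gamma_*$ be the resulting round metric on $L$. Extend $\gamma_s$ by Lemma \ref{lem:ext}. Since $\gamma_s=\gamma_*$ for small $\rho$, adding the point $\rho=0$ to $\{s\le s_0\}$ gives a smooth $C_0\ve$-polar disc. It is star-shaped, so it is diffeomorphic to $\Delta$ by a map which is the identity on $L$. By the uniqueness of collars, this map may be assumed to agree with our coordinates near $L$. Thus $(h,\rho)$ extends over $V$.

It remains to extend the product structure. Since $V$ is diffeomorphic to $\R^{n-k}$, its $k+1$ sides can be numbered consistently. Near $\partial\ol V$, the model charts which are the identity on $V$ and respect this numbering agree with one another. Indeed, they are isometries with the same differential along $V$. Together they form a map $(\pi,y)$ into $V\times E_k$.

Extend $\pi$ to a retraction of a neighborhood of $V$ onto $V$, by a partition of unity in $V\cong\R^{n-k}$. Extend $y$ by a partition of unity, using the local maps $(f_0,\dots,f_k)$. At a given point all these maps have the same set of minimal entries, and hence so does $y$. Along $V$, their differentials differ by linear maps preserving each of the $k+1$ sectors of $E_k$. Such a map preserves the $k+1$ edge rays, so it is a positive scalar. Therefore $y$ is a submersion along $V$.

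Hence $(\pi,y)$ is a diffeomorphism near $V$ which carries $P$ to the wall of the model. Pull back the model by this map. After shrinking the neighborhoods, the new structure agrees with the old one where both are defined. Lemma \ref{lem:her} supplies the models at the nearby points of lower order.
\end{proof}

\section{Radial curvature close to $-1$}\label{sec:neg}

In this section we extend the metric over the chambers. We first treat manifolds with boundary.

\begin{proof}[Proof of Theorem C]
Take a wall $P$ as in Proposition \ref{prop:wall}, and apply Proposition \ref{prop:near} with a small constant $\ve'$. Use the field $-\nabla r$ to choose cores of the chambers. Let $L$ be the part of their boundary near $P$. The union of the cores is diffeomorphic to $\partial X\times[0,1]$, which identifies $L$ with $\partial X$. Near $L$ we have
\begin{equation}\label{eq:horo}
g=dr^2+e^{2r}\gamma_r,
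\end{equation}
and $L$ is a graph $r=s_0(\theta)$. Fix a metric $\gamma_*$ on $L$. By Lemma \ref{lem:ext}, extend $\gamma_r$ to a $C_0\ve'$-slow family which equals $\gamma_*$ for $r\le-T$.

For large $R$, identify the union of the cores with $\{-R\le r\le s_0\}$, compatibly with the coordinates near $L$. Put $t=r+R$ and $t_1=R-T$. For $t\le t_1$ the metric is $dt^2+e^{2t}(e^{-2R}\gamma_*)$. Here replace the warping function $e^t$ by
\[
e^t+\chi(t-t_1)e^{-t},
\]
where $\chi$ is a fixed function equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Near $\partial X=\{t=0\}$ the new function is $2\cosh t$, so $\partial X$ is totally geodesic.

The function $t$ is $1$-Lipschitz, because locally it is a minimum of functions with unit gradient. Each point of a chamber lies on a gradient line of $t$ issuing from $\partial X$. Since the chambers are dense, $t=d(\partial X,\cdot)$. As $t$ is not differentiable on $P$, a $\partial X$-segment can meet $P$ only at its end point. Thus the segments are the gradient lines. By (\ref{eq:K}), and by continuity at the end points, $|\Kr+1|<\ve$ if $\ve'$ is small and $R$ is large.
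\end{proof}

For a closed manifold, we apply this construction to the complement of a ball, and finish with $\sinh t$ in place of $\cosh t$. Then $R$ is no longer free, since $\gamma_*$ must be a round metric of radius $e^R/2$. So we need walls for which $L$ is arbitrarily large, but stays at bounded distortion from a round sphere. We obtain them by attaching a large thin plate.

Let $\zeta$ be a smooth convex function which vanishes exactly on $(-\infty,0]$ and has $\zeta(1)=1$. For a large integer $\Lambda$, put
\[
F_\Lambda(x)=x_n^2+\sum_{i<n}\zeta(|x_i|-\Lambda),\qquad Y_\Lambda=\{F_\Lambda\le1\}\subset\R^n .
\]

\begin{lemma}\label{lem:plate}
There is a diffeomorphism of $Y_\Lambda$ onto the Euclidean ball of radius $\Lambda$ whose restriction to the boundary changes the lengths of tangent vectors by factors bounded above and below independently of $\Lambda$.
\end{lemma}

\begin{proof}
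Write $x=(x',x_n)$. Let $\omega(x')$ be the convolution of $\Lambda+3-\max_{i<n}|x_i|$ with a mollifier of radius $1$. Then $\omega$ is concave, $|\nabla\omega|\le1$ and $\omega(0)\ge\Lambda$. Also $\omega\ge1$ on $Y_\Lambda$, and $\omega\le4$ wherever some $|x_i|\ge\Lambda$, $i<n$. The rest of $\partial Y_\Lambda$ lies in the hyperplanes $x_n=\pm1$. Hence the embedding $\Phi(x)=(x',\omega(x')x_n)$ has bounded distortion on $\partial Y_\Lambda$, and $|\Phi|$ is comparable to $\Lambda$ there.

Put $\tilde F=F_\Lambda\circ\Phi^{-1}$ and $b=\sum_{i<n}|\partial_iF_\Lambda|$. Concavity gives $\omega-\langle x',\nabla\omega\rangle\ge\Lambda$. Thus, at $y=\Phi(x)$ with $x\in\partial Y_\Lambda$,
\[
\langle y,\nabla\tilde F\rangle\ge\Lambda\,(b+2x_n^2/\omega),\qquad
|\nabla\tilde F|\le b+4|x_n|/\omega .
\]
Either $|x_n|\ge1/2$ or $b\ge3/4$, because $\dot\zeta\ge\zeta$ on $[0,1]$. In both cases $\langle y,\nabla\tilde F\rangle\ge\frac14\Lambda|\nabla\tilde F|$. So $\Phi(Y_\Lambda)$ is star-shaped, and the radial projection of its boundary to the sphere of radius $\Lambda$ has bounded distortion. This projection extends to a diffeomorphism onto the ball.
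\end{proof}

\begin{lemma}\label{lem:uniform}
Let $M$ be a closed connected manifold of dimension $n\ge3$, and let $\ve'>0$. There is a constant $D$ with the following property for arbitrarily large $\Lambda$. The interior connected sum $X_\Lambda=M\,\#\,Y_\Lambda$ has a good wall with a single chamber, and $\ve'$-models near it, for which the data in $(\ref{eq:horo})$ satisfy
\[
|s_0|\le D,\qquad D^{-1}e\le\gamma_{s_0}\le De .
\]
Here $L$ is identified with $\partial Y_\Lambda$ by a product structure on the core, and $e$ is the metric of $\partial Y_\Lambda\subset\R^n$.
\end{lemma}

\begin{proof}
We carry out the earlier constructions with only finitely many local patterns. Let $\Lambda$ range over the large multiples of an integer $N$. Call $x\in Y_\Lambda$ and $\tilde x\in Y_{\tilde\Lambda}$ {\em equivalent} if $x_n=\tilde x_n$ and if, for each $i<n$, either
\[
|x_i|\le\Lambda-N,\qquad|\tilde x_i|\le\tilde\Lambda-N,\qquad x_i\equiv\tilde x_i\pmod N,
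\]
or $x_i$ and $\tilde x_i$ have the same sign and $\Lambda-|x_i|=\tilde\Lambda-|\tilde x_i|$. A structure given on all the $Y_\Lambda$ is {\em periodic} if, for some $N$, its germs at equivalent points correspond under translation. Every point is equivalent to a point of one fixed compact set $Y_{\Lambda_0}$. Hence periodic structures obey bounds independent of $\Lambda$.

Suppose that a periodic structure is to be modified near each member of a locally finite periodic family of disjoint compact sets of bounded diameter. Up to translation, only finitely many configurations occur near these sets. If we make the same choices for translates, the result is periodic, with $N$ replaced by a multiple. Periodicity is also preserved by patching with a periodic partition of unity, and by following a periodic flow for a bounded time. We use these operations a number of times which does not depend on $\Lambda$.

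Divide the box $[-\Lambda,\Lambda]^{n-1}\times[-1/2,1/2]$ into unit cubes, and give each the standard triangulation. The field $\nabla F_{\Lambda-1}$ is transversal to the boundaries of the box and of $Y_\Lambda$, and gives a periodic collar between them. Lemma \ref{lem:good}, with Euclidean convolution, now yields a periodic good wall. One chamber has a periodic collar structure, and all other strata have bounded diameter.

Each vertex of the triangulated box lies on its boundary. Hence each of the other chambers shares a face with the collar. We absorb them into the collar by Lemma \ref{lem:absorb}, treating simultaneously those whose lattice points are congruent modulo a fixed large integer. This takes a bounded number of rounds. The moves never join two old strata of positive order, so such strata keep bounded diameter. By the last assertion of Lemma \ref{lem:absorb}, the product structure on the core of the collar stays periodic.

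Next, take a wall in $M$ as in Lemma \ref{lem:good}. In the coordinates $f_i-f_0$, every wall is the same cone near a vertex. We can therefore form the connected sum of the two manifolds, together with their walls, at a vertex of each. In $Y_\Lambda$ we use a vertex in a fixed position relative to one corner. Each stratum at this vertex acquires one cell from $M$, attached along a spherical simplex. By (F2), we get a good wall in $X_\Lambda$ with one chamber. The part coming from $M$ is the same for all $\Lambda$, and adds just one more bounded configuration.

Each step of Proposition \ref{prop:near} takes place near disjoint compact parts of strata of bounded diameter. So $g$ and $r$ can be chosen periodic, and then so can $L$ and the product structure on the core. Thus $s_0$ and $\gamma_{s_0}$ are periodic on $\partial Y_\Lambda$, which gives the bounds.
\end{proof}

\begin{proof}[Proof of Theorem B]
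Fix a small $\ve'$, and take $X_\Lambda$ as in Lemma \ref{lem:uniform}. Identify $L\cong\partial Y_\Lambda$ with a sphere by Lemma \ref{lem:plate}, and put $\gamma_*=\Lambda^2g_{\Sph^{n-1}}$. By these two lemmas and Lemma \ref{lem:ext}, the family in (\ref{eq:horo}) extends to a $C_0\ve'$-slow family which equals $\gamma_*$ for $r\le-T$, where {\em $T$ does not depend on $\Lambda$}.

Put $t=r+\log2\Lambda$ and $t_1=\log2\Lambda-T$. For $t\le t_1$ the metric is $dt^2+(e^t/2)^2g_{\Sph^{n-1}}$. Here replace $e^t/2$ by
\[
\varphi(t)=\tfrac12\bigl(e^t-\chi(t-t_1)e^{-t}\bigr),
\]
with $\chi$ as in the proof of Theorem C. Then $\varphi(t)=\sinh t$ for $t\le t_1-1$, so the metric closes up smoothly at a point $p$, where $t=0$. Since the identification in Lemma \ref{lem:plate} extends over $Y_\Lambda$, the closed manifold so obtained is $M\,\#\,\Sph^n\cong M$.

As in the proof of Theorem C, we have $t=d(p,\cdot)$, and the minimal geodesics from $p$ are the gradient lines of $t$. For $t\ge t_1$, inequality (\ref{eq:K}) gives $|\Kr+1|\le2C_0\ve'$. For $t\le t_1$, we have $\Kr=-\varphi''/\varphi=-1+O(e^{-2t_1})$. Choosing first $\ve'$ small and then $\Lambda$ large completes the proof.
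\end{proof}

\end{document}
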